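\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Erw}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}

\title[A short proof of threshold existence]{A short proof of threshold existence for random NAE-$k$-SAT and random hypergraph $2$-colourability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Zakharov recently proved that random NAE-$k$-SAT and random hypergraph $2$-colourability have limiting threshold densities for every $k\geq3$.
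	We give a short self-contained proof that needs no bound on the scaling window.
	It identifies each threshold as the density at which the minimum number of violated clauses becomes linear, and it recovers the inequality $\alpha_k^{\mathrm{2\text{-}col}}\leq\alpha_k^{\mathrm{NAE}}$.
\end{abstract}
\maketitle

\section{Introduction}

Many random constraint satisfaction problems are expected to turn from satisfiable to unsatisfiable at a density that does not depend on the number of variables.
For random $k$-SAT this is the satisfiability conjecture~\cite{CR}.
Friedgut~\cite{Fri} showed that the transition is sharp, but his theorem allows its location to oscillate.
Ding, Sly and Sun~\cite{DSS} settled the conjecture for large $k$.
Carenini~\cite{Car} settled it for all $k\geq3$ by proving a polynomial bound on the scaling window and applying a criterion of Abbe and Montanari~\cite{AbMo}.

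Two further proofs for $k$-SAT are relevant here.
OpenAI~\cite{AI} bounds the variance of the time at which satisfiability is lost and then compares different system sizes; see also Gamarnik's exposition~\cite{Gam}.
Panchenko~\cite{Pan} starts from the theorem of Bayati, Gamarnik and Tetali~\cite{BGT} that the minimum number of violated clauses per variable converges.
Extending a deletion estimate of OpenAI~\cite{AI3}, he shows that if the limit vanishes at some density, then at each smaller density the formula is satisfiable with high probability (w.h.p.).

For hypergraph $2$-colourability and NAE-$k$-SAT, the corresponding conjectures~\cite{AM,CP} were proved by Zakharov~\cite{Zak}, who adapted the method of~\cite{AI}.
The purpose of this paper is to give a simpler proof of his theorem.

An assignment in $\{0,1\}^n$ violates a NAE-clause if it gives all literals of the clause the same value, and satisfies it otherwise.
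Consider $m$ independent clauses, each on a uniformly random set of $k$ out of $n$ variables.
We denote the resulting formula by $\Phi^+_{n,m}$ if all literals are positive, and by $\Phi^\pm_{n,m}$ if their signs are independent and uniform.
Satisfying assignments of $\Phi^+_{n,m}$ are the proper $2$-colourings of a random $k$-uniform hypergraph.

\begin{theorem}[\cite{Zak}]\label{thm_main}
	Let $k\geq3$ and $\star\in\{+,\pm\}$. There is a finite constant $\alpha_k^\star$ such that
	\begin{align*}
		\lim_{n\to\infty}\Pr\bigl(\Phi^\star_{n,\lfloor cn\rfloor}\text{ is satisfiable}\bigr)
		=\begin{cases}
			1, & 0\leq c<\alpha_k^\star;\\
			0, & c>\alpha_k^\star.
		\end{cases}
	\end{align*}
\end{theorem}
\noindent
We also write $\alpha_k^{\mathrm{2\text{-}col}}=\alpha_k^+$ and $\alpha_k^{\mathrm{NAE}}=\alpha_k^\pm$.
Known lower bounds~\cite{AM2}, which we do not need, show that these constants are positive.
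Our proof shows in addition that for $c>\alpha_k^\star$ every assignment violates $\Omega(n)$ clauses with probability $1-e^{-\Omega(n)}$.
Zakharov's second theorem follows from it in a few lines.

\begin{theorem}[\cite{Zak}]\label{thm_comparison}
	For every $k\geq3$ we have $\alpha_k^{\mathrm{2\text{-}col}}\leq\alpha_k^{\mathrm{NAE}}$.
\end{theorem}

To describe the proof, let $X_m$ be the least number of the first $m$ clauses that an assignment can violate.
Interpolation and Fekete's lemma show that $\Erw X_{\lfloor cn\rfloor}/n$ converges, and as in~\cite{Pan} we define $\alpha_k^\star$ as the point where the limit becomes positive.
The task is then to rule out a long stretch of indices on which $X_m$ is positive but $o(n)$.
We deduce this from a single estimate,
\begin{align}\label{eq_key}
	\Erw\bigl[X_m\one\{X_{m+2t}=X_m\}\bigr]=O(nt^{-7/6}),\qquad m=O(n),\quad 1\leq t\leq n.
\end{align}
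The only thing that matters about the exponent $7/6$ is that it exceeds one.

The estimate \eqref{eq_key} is the new ingredient.
It removes from the proof in~\cite{Zak} the Efron--Stein bound for the last satisfiable index, the quantitative transfer to the Poisson model, the convergence lemma for approximately superadditive sequences, and the appeal to earlier lower bounds.
It also takes the place of the deletion estimate of~\cite{AI3,Pan}, which controls stopping times under the optimal removal of variables.
That estimate gains a square from the fact that, in $k$-SAT, the two values of a removed variable are obstructed independently.
For NAE-formulas the flip symmetry makes these two obstructions the same event.
The proof of \eqref{eq_key} needs neither this independence nor any stopping time.

Several tools in the proof are borrowed.
The equivalence classes of Section~\ref{sec_prelim} are Zakharov's, except that we define them through optimal rather than satisfying assignments.
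Controlling the effect of a new clause by erasing one variable is an idea from~\cite{AI,Zak}.
The exchange of short clauses for blocks of full ones, one at a time, goes back to Friedgut~\cite{Fri} and Carenini~\cite{Car2}, and the interpolation to~\cite{BGT,FL}.
We prove everything we use, apart from Fekete's lemma and the bounded differences inequality.

\subsection*{Declaration of AI use}
The proof and the text of this paper were produced by an AI model.

\section{Preliminaries}\label{sec_prelim}

Fix $k\geq3$ and $\star\in\{+,\pm\}$.
The set $L$ of literals is $\{x_1,\ldots,x_n\}$ for $\star=+$ and $\{x_1,\bar x_1,\ldots,x_n,\bar x_n\}$ for $\star=\pm$.
An $r$-clause is an element of $L^r$, and a \emph{random} $r$-clause is a uniform element of $L^r$.
Thus a clause may repeat a variable; we return to distinct variables at the end of Section~\ref{sec_proof}.
A formula is a finite multiset of clauses, always regarded as a formula on all $n$ variables.
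We write $+$ and $-$ for adding and removing clauses.

The \emph{cost} $X(F)$ of a formula $F$ is the minimum number of its clauses violated by an assignment, and assignments attaining the minimum are \emph{optimal}.
Let $C_1,C_2,\ldots$ be independent random $k$-clauses and put
\[
	\Psi_m=C_1+\dots+C_m,\qquad X_m=X_{n,m}=X(\Psi_m).
\]

\subsection{Equivalence classes and tied variables}
For every clause $C$ we have $X(F)\leq X(F+C)\leq X(F)+1$.
We say that $C$ \emph{raises} $F$ if $X(F+C)=X(F)+1$, which happens exactly when all optimal assignments of $F$ violate $C$.
Let $q_r(F)$ be the probability that a random $r$-clause raises $F$.

Call two literals equivalent if they agree under every optimal assignment of $F$, and let $\cO_1,\ldots,\cO_J$ be the resulting classes of $L$.
Then
\begin{align}\label{eq_raise}
	C\text{ raises }F\quad\Longleftrightarrow\quad\text{all literals of $C$ lie in one class}.
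\end{align}
A variable $x$ is \emph{tied} in $F$ if the class of the literal $x$ contains another literal.
That literal cannot be $\bar x$, so it belongs to another variable.
Hence, if $x$ is tied, no two optimal assignments differ only at $x$.
Let $b(F)$ be the fraction of variables that are tied.

\begin{lemma}\label{lem_classes}
	Every formula $F$ satisfies $q_{k-1}(F)\leq q_k(F)^{1/2}$ and $q_k(F)^{1/3}\leq b(F)+n^{-2/3}$.
\end{lemma}
\begin{proof}
	Put $p_j=|\cO_j|/|L|$, so that $q_r(F)=\sum_jp_j^r$ by \eqref{eq_raise}.
	Since $k\geq3$, the Cauchy--Schwarz inequality gives $q_{k-1}(F)^2\leq q_k(F)\sum_jp_j^{k-2}\leq q_k(F)$.
	The values $p_j$ of the classes with at least two elements sum to $b(F)$; for $\star=\pm$ this uses that the class of $\bar x$ is the negation of the class of $x$.
	The singleton classes contribute at most $|L|^{-2}$ to $\sum_jp_j^3$.
	Therefore $q_k(F)\leq\sum_jp_j^3\leq b(F)^3+n^{-2}$, and we take cube roots.
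\end{proof}

\subsection{Blocks of clauses}
With probability $(1-q_k(F))^t$, none of $t$ independent random $k$-clauses raises $F$.
We will combine this with the inequality
\begin{align}\label{eq_block}
	q^a(1-q)^t\leq\bigl(q(1-q)^t\bigr)^a\leq(t+1)^{-a},\qquad 0\leq q\leq1,\quad 0<a\leq1,\quad t=0,1,\ldots,
\end{align}
which holds because $(t+1)q(1-q)^t=\Pr(\Bin(t+1,q)=1)\leq1$.

\section{Plateaus of the cost}\label{sec_plateau}

In this section $\lambda>0$ is fixed, $n\geq2$, and implicit constants depend only on $k$ and $\lambda$.
We first show that a given variable is unlikely to be tied at the start of a long stretch of constant cost.

\begin{lemma}\label{lem_tied}
	For integers $0\leq m\leq\lambda n$ and $1\leq t\leq n$,
	\[
		\Erw\bigl[b(\Psi_m)\one\{X_{m+t}=X_m\}\bigr]=O(t^{-1/2}).
	\]
\end{lemma}
\begin{proof}
	Fix a variable $x$.
	As the variables are exchangeable, the left side is the probability of the event $A$ that $x$ is tied in $\Psi_m$ and $X_{m+t}=X_m$.
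	Condition on the positions in $\Psi_m$ at which $x$ occurs, with either sign, and let $d$ be their number.
	We may assume that they lie in $d$ different clauses, since this fails with probability at most $mk^2/n^2=O(t^{-1/2})$.
	Erasing $x$ from these clauses leaves $(k-1)$-clauses $h_1,\ldots,h_d$.
	Let $F$ consist of the other $m-d$ clauses of $\Psi_m$, and put
	\[
		H=h_1+\dots+h_d,\qquad B=C_{m+1}+\dots+C_{m+t}.
	\]

	The formula $F+H$ does not involve $x$, so it has two optimal assignments that differ only at $x$.
	An assignment that satisfies $h_i$ also satisfies the clause from which $h_i$ came, so each of the two violates at most $X(F+H)$ clauses of $\Psi_m$.
	If $x$ is tied in $\Psi_m$, they cannot both be optimal for $\Psi_m$.
	Thus on $A$ we have
	\begin{align}\label{eq_gap}
		X(F+H)>X_m=X_{m+t}\geq X(F+B).
	\end{align}
	This is impossible for $d=0$, so assume $d\geq1$.

	Split the first $dg$ clauses of $B$ into blocks $B_1,\ldots,B_d$ of size $g=\lfloor t/d\rfloor\geq0$.
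	Starting from $F+B_1+\dots+B_d$, exchange $B_i$ for $h_i$ for $i=1,\ldots,d$ in turn, ending at $F+H$.
	The $i$-th exchange turns $G_i+B_i$ into $G_i+h_i$, where
	\[
		G_i=F+h_1+\dots+h_{i-1}+B_{i+1}+\dots+B_d.
	\]
	If \eqref{eq_gap} holds, then some exchange increases the cost.
	For this $i$ we have $X(G_i)\leq X(G_i+B_i)<X(G_i+h_i)\leq X(G_i)+1$, so $h_i$ raises $G_i$ and no clause of $B_i$ does.

	For each fixed $i$, the three objects $G_i$, $h_i$ and $B_i$ are independent.
	Moreover, $h_i$ is a random $(k-1)$-clause conditioned to avoid $x$, an event of probability $(1-1/n)^{k-1}\geq2^{-k}$.
	Given $G_i$, the probability that $h_i$ raises $G_i$ and no clause of $B_i$ does is therefore at most
	\[
		2^kq_{k-1}(G_i)\bigl(1-q_k(G_i)\bigr)^g\leq2^k(g+1)^{-1/2}\leq2^k(d/t)^{1/2},
	\]
	by Lemma~\ref{lem_classes} and \eqref{eq_block}.
	Summing over $i$ bounds the conditional probability of $A$ by $2^kd^{3/2}t^{-1/2}$.
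	Finally, $d$ has distribution $\Bin(km,1/n)$, so $\Erw d^{3/2}\leq\Erw d^2=O(1)$.
\end{proof}

Counting the clauses that an optimal assignment violates now gives \eqref{eq_key}.

\begin{proposition}\label{prop_plateau}
	For integers $1\leq m\leq\lambda n$ and $1\leq t\leq n$,
	\[
		\Erw\bigl[X_m\one\{X_{m+2t}=X_m\}\bigr]=O(nt^{-7/6}).
	\]
\end{proposition}
\begin{proof}
	For $i\leq m$ let $A_i$ be the event that $X(\Psi_{m+2t}-C_i)<X_m$.
	Suppose that $X_{m+2t}=X_m$.
	An optimal assignment of $\Psi_{m+2t}$ then violates exactly $X_m$ clauses, and all of them lie in $\Psi_m$ because $\Psi_m$ has cost $X_m$.
	The event $A_i$ occurs for each of these clauses $C_i$.
	Since $C_1,\ldots,C_m$ are exchangeable,
	\[
		\Erw\bigl[X_m\one\{X_{m+2t}=X_m\}\bigr]\leq\sum_{i=1}^m\Pr(A_i)=m\Pr(A_m).
	\]

	Write $\Psi_{m+2t}=\Psi_{m-1}+C_m+B+B'$, where $B$ and $B'$ are consecutive blocks of $t$ clauses.
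	On $A_m$ we have
	\[
		X_{m-1}\leq X(\Psi_{m-1}+B+B')<X_m\leq X_{m-1}+1.
	\]
	Hence $C_m$ raises $\Psi_{m-1}$, no clause of $B'$ raises $\Psi_{m-1}$, and $X(\Psi_{m-1}+B)=X_{m-1}$.
	Given $\Psi_{m-1}$, these three events are independent, and the last has the same probability as $\{X_{m-1+t}=X_{m-1}\}$.
	With $q=q_k(\Psi_{m-1})$ we obtain
	\[
		\Pr(A_m)\leq\Erw\bigl[q(1-q)^t\one\{X_{m-1+t}=X_{m-1}\}\bigr].
	\]
	By \eqref{eq_block} and Lemma~\ref{lem_classes}, $q(1-q)^t\leq t^{-2/3}q^{1/3}\leq t^{-2/3}\bigl(b(\Psi_{m-1})+n^{-2/3}\bigr)$.
	As $n^{-2/3}\leq t^{-1/2}$, Lemma~\ref{lem_tied} yields $\Pr(A_m)=O(t^{-2/3}t^{-1/2})=O(t^{-7/6})$.
\end{proof}

Consequently, the cost is positive but small for only a few indices.

\begin{corollary}\label{cor_small}
	For every $0<\eps\leq1$,
	\[
		\sum_{m\leq\lambda n}\Pr(0<X_m\leq\eps n)=O(\eps^{1/13}n).
	\]
\end{corollary}
\begin{proof}
	Let $1\leq R\leq n$ be an integer and put $t=\lceil(n/R)^{12/13}\rceil$, so that $1\leq t\leq n$.
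	Since $X_m$ is nondecreasing in $m$, for each $r$ at most $2t$ indices $m$ satisfy $X_m=r<X_{m+2t}$.
	To the indices with $X_m=X_{m+2t}$ we apply Markov's inequality and Proposition~\ref{prop_plateau}. This gives
	\begin{align*}
		\sum_{m\leq\lambda n}\Pr(R\leq X_m<2R)
		&\leq2tR+\frac1R\sum_{m\leq\lambda n}\Erw\bigl[X_m\one\{X_{m+2t}=X_m\}\bigr]\\
		&=O\bigl(tR+n^2t^{-7/6}/R\bigr)=O\bigl(n(R/n)^{1/13}\bigr).
	\end{align*}
	Sum this geometric bound over the powers of two $R=1,2,4,\ldots$ with $R\leq\eps n$.
\end{proof}

\section{From small cost to satisfiability}\label{sec_proof}

We now show that the normalized expected cost converges, and read off the threshold from its limit.

\subsection{Interpolation}
Let $L=L_1\cup L_2$ be a partition into nonempty sets and put $\theta_i=|L_i|/|L|$.
A \emph{split clause} is obtained by choosing $i\in\{1,2\}$ with probability $\theta_i$ and then a uniform element of $L_i^k$.

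\begin{lemma}\label{lem_split}
	If $\Psi_m'$ consists of $m$ independent split clauses, then $\Erw X(\Psi_m)\leq\Erw X(\Psi'_m)$.
\end{lemma}
\begin{proof}
	By \eqref{eq_raise} and convexity, a split clause raises a fixed formula $F$ with probability
	\[
		\sum_j\sum_{i=1}^2\theta_i\left(\frac{|\cO_j\cap L_i|}{|L_i|}\right)^k
		\geq\sum_j\left(\frac{|\cO_j|}{|L|}\right)^k=q_k(F).
	\]
	Replace the clauses of $\Psi_m$ by independent split clauses one at a time.
	Taking $F$ to be the other $m-1$ clauses, we see that no replacement decreases the expected cost.
\end{proof}

\begin{proposition}\label{prop_limit}
	For every $c\geq0$ the limit $e^\star(c)=\lim_{n\to\infty}\Erw X_{n,\lfloor cn\rfloor}/n$ exists.
\end{proposition}
\begin{proof}
	Put $a_n=\Erw X_{n,N}$, where $N\sim\Po(cn)$ is independent of the clauses.
	For $n=n_1+n_2$ with $n_1,n_2\geq1$, let $L_1$ consist of the literals on the first $n_1$ variables and $L_2$ of the rest.
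	Then $\Psi'_N$ is made of $\Po(cn_1)$ random clauses on $n_1$ variables and $\Po(cn_2)$ random clauses on the other $n_2$, and the costs of the two parts add up.
	Lemma~\ref{lem_split} gives $a_{n_1+n_2}\leq a_{n_1}+a_{n_2}$, so $a_n/n$ converges by Fekete's lemma for nonnegative subadditive sequences.
	Since one clause changes the cost by at most one, $|a_n-\Erw X_{n,\lfloor cn\rfloor}|\leq\Erw|N-\lfloor cn\rfloor|\leq\sqrt{cn}+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}
Note that $e^\star(0)=0$ and define
\begin{align}\label{eq_alpha}
	\alpha_k^\star=\sup\{c\geq0:\ e^\star(c)=0\}.
\end{align}
Fix $c\geq0$ and put $m=\lfloor cn\rfloor$.

Suppose first that $c<\alpha_k^\star$.
Choose $\lambda>c$ with $e^\star(\lambda)=0$, put $M=\lfloor\lambda n\rfloor$ and let $0<\eps\leq1$.
If $X_m>0$ and $X_M\leq\eps n$, then $0<X_j\leq\eps n$ for all $j$ from $m$ to $M$, and there are at least $(\lambda-c)n$ such indices.
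Markov's inequality and Corollary~\ref{cor_small} therefore give
\[
	\Pr(X_m>0)\leq\frac{\Erw X_M}{\eps n}+\frac{O_{k,\lambda}(\eps^{1/13})}{\lambda-c}.
\]
The first term tends to zero because $e^\star(\lambda)=0$.
Letting $n\to\infty$ and then $\eps\to0$ shows that $\Psi_m$ is satisfiable w.h.p.

This also shows that $\alpha_k^\star$ is finite.
Indeed, an assignment that makes a fraction $\rho$ of $L$ true violates a random $k$-clause with probability $\rho^k+(1-\rho)^k\geq2^{1-k}$.
Thus $\Pr(X_m=0)\leq2^n\exp(-2^{1-k}m)$, which forces $\alpha_k^\star\leq2^{k-1}\ln2$.

Suppose next that $c>\alpha_k^\star$, so that $e^\star(c)>0$.
The cost $X_m$ is a function of $m$ independent clauses and changes by at most one when one of them is replaced.
The bounded differences inequality~\cite{McD} then states that $\Pr(X_m\leq\Erw X_m-s)\leq\exp(-2s^2/m)$ for all $s>0$.
Hence $X_m>e^\star(c)n/2$ with probability $1-e^{-\Omega(n)}$, and in particular $\Psi_m$ is unsatisfiable w.h.p.

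Finally, $\Phi^\star_{n,m}$ is distributed as $\Psi_m$ conditioned on the event that no clause repeats a variable.
This event has probability $\prod_{i=1}^{k-1}(1-i/n)^m\to e^{-c\binom k2}>0$.
The conditioning thus multiplies the error probabilities above by at most a constant, and both conclusions hold for $\Phi^\star_{n,m}$.
\qed

\section{Comparing the thresholds}

It remains to prove Theorem~\ref{thm_comparison}.
Apply Lemma~\ref{lem_split} for $\star=\pm$, with $L_1$ the positive and $L_2$ the negative literals.
Negating all literals of a clause does not change which assignments violate it.
So $X(\Psi'_m)$ is distributed as the cost of $m$ independent random positive clauses, and the lemma yields $0\leq e^\pm(c)\leq e^+(c)$ for all $c\geq0$.
By \eqref{eq_alpha}, this implies $\alpha_k^+\leq\alpha_k^\pm$.
\qed

\end{document}
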